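# Self-injective Higher Cluster Tilted Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel has classified the self-injective cluster tilted algebras. We consider cluster categories of any Calabi–Yau dimension $d\ge3$, formed from a hereditary algebra or a weighted projective line, and show that their self-injective cluster tilted algebras are always representation-finite. In Dynkin type we find all the connected ones: there is a series of type $A_{d+1}$, and there are two sporadic cases, of types $E_7$ and $E_8$. In all types we find the algebras given by cluster tilting objects which are stable under the Serre functor.

We work over a field $k$ and write $D=\operatorname{Hom}_k(-,k)$. Let $\mathcal H$ be either $\operatorname{mod}H$, with $H$ a connected finite-dimensional hereditary algebra, or the category $\operatorname{coh}\mathbb X$ of a weighted projective line [GL]. In the second case $k$ is algebraically closed. Let $n\ge2$ be the rank of $K_0(\mathcal H)$. The category $\mathcal D=D^b(\mathcal H)$ has Auslander–Reiten translation $\tau$ and Serre functor $\nu=\tau[1]$. For $d\ge2$ put
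$$F=\tau^{-1}[d-1]=\nu^{-1}[d],\qquad \mathcal C=\mathcal D/F .$$
Then $\mathcal C$ is a $d$-Calabi–Yau triangulated category [K], often called the $(d-1)$-cluster category. Let $T$ be a basic cluster tilting object of $\mathcal C$. This means that $\operatorname{add}T$ consists precisely of the $Z$ with $\operatorname{Hom}_{\mathcal C}(T,Z[s])=0$ for $0<s<d$. Put $\Lambda=\operatorname{End}_{\mathcal C}(T)$. We call $T$ *stable* if $T[d]\cong T$. By Serre duality, $\Lambda$ is then self-injective.

For $d=2$, self-injectivity is equivalent to stability. The algebras were determined by Ringel [R] for $\operatorname{mod}H$, where they are representation-finite, and by Jasso [J] for $\operatorname{coh}\mathbb X$, where they are not. For $d\ge3$ the equivalence fails, and our first two theorems do not assume stability.

We write $N(n,l)$ for a connected self-injective serial algebra with $n$ simple modules and Loewy length $l$. The repetitive category of an algebra $B$ is denoted by $\widehat B$, and its Nakayama automorphism by $\sigma$. **From now on, $d\ge3$.**

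**Theorem A.** *If $\Lambda$ is self-injective, then, apart from simple blocks, it is an orbit algebra $\widehat B/F$, where $B$ is a product of tilted algebras of Dynkin type. In particular, $\Lambda$ is representation-finite.*

**Theorem B.** *Let $H$ be representation-finite, and let $\Lambda$ be connected and self-injective. Then we are in one of the following cases, and all of them occur.*

| type of $H$ | $d$ | $\Lambda$ | $T$ stable |
|---|---|---|---|
| $A_{d+1}$ | any | $N(d+1,2)$ | yes |
| $E_7$ | $4$ | $N(7,3)$ | yes |
| $E_8$ | $6$ | $N(8,2)$ | no |

**Theorem C.** *Let $T$ be stable. Then either we are in one of the first two cases of Theorem B, or $\mathcal H=\operatorname{coh}\mathbb X$ and $\Lambda=\widehat B/F$ with $B$ tilted, as follows.*

| weights | $d$ | type of $B$ | $F$ on the objects of $\widehat B$ |
|---|---|---|---|
| $(3,3,3)$ | $3$ | $D_4$ | $\sigma^2$ |
| $(2,4,4)$ | $4$ | $A_3$ | $\sigma^3$ |
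| $(2,3,6)$ | $3$ | $A_5$ | $\theta\sigma^2$ |
| $(2,3,6)$ | $6$ | $A_2$ | $\sigma^5$ |

*Here $\theta$ is an automorphism of $B$ inducing a non-trivial involution of the vertices. Every tilted algebra $B$ of the given type occurs; in the third line, every such pair $(B,\theta)$ occurs.*

The orbit algebras in Theorem C are standard, so they are determined by these data [BLR]. Outside Dynkin type we do not list the algebras given by non-stable objects. The last example of the note shows that such algebras exist.

Some of the examples are known. Type $A$ is covered by Murphy's description of the higher cluster tilted algebras of that type [Mu]. By Iyama and Oppermann [IO], $d$-representation-finite algebras yield stable objects, and the serial algebras in our stable cases arise in this way from the Nakayama algebras of Vaso [V]. The tubular examples come from replicated algebras, whose role in higher cluster tilting is studied in [CIM]. In the simply laced Dynkin types, Bin, Han and Hu [BHH] decide when cluster tilting objects invariant under a given group exist. This overlaps with the Dynkin part of Theorem C.

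## The covering.

An indecomposable object $X$ of $\mathcal D$ lies in $\mathcal H[i]$ for a unique $i=\deg X$. If $X,Y$ are indecomposable and $\operatorname{Hom}(X,Y)\ne0$, then $\deg Y-\deg X\in\{0,1\}$. Put $\operatorname{Hom}^*(X,Y)=\bigoplus_s\operatorname{Hom}(X,Y[s])$. In an exceptional sequence $(E_1,\dots,E_r)$ we require $\operatorname{Hom}^*(E_j,E_i)=0$ for $i<j$. We use mutations of such sequences, and the fact that the inclusion of the thick subcategory generated by one has a right adjoint [Bo].

Let $U\subset\mathcal D$ be the full subcategory of the indecomposables, one from each isomorphism class, which become summands of $T$. Then $\Lambda=U/F$, and
$$\operatorname{Hom}(X,Y[s])=0\qquad (X,Y\in U,\ 0<s<d).$$
Stability means that $\nu U=U$. Let $U_i$ be the set of objects of degree $i$ in $U$. Modules over $U$ are finite-dimensional contravariant functors.

(1) *The sets $U_i$ are finite, and $U$ has no cycle of non-zero non-invertible maps.* Each of the finitely many $F$-orbits meets $U_i$ at most once. A cycle would stay in one degree, thus among the summands of an object of $\mathcal H$ without self-extensions. The lemma of Happel and Ringel [HR] forbids this.

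Until we come to the examples, $\Lambda$ is assumed to be self-injective.

(2) *There is an automorphism $\sigma$ of $U$, commuting with $F$ on objects, with natural isomorphisms $D\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(Y,\sigma X)$.* The push-down functor sends the $U$-modules $\operatorname{Hom}(-,Y)$ and $D\operatorname{Hom}(X,-)$ to the indecomposable projective and injective $\Lambda$-modules. Indecomposables with isomorphic push-downs lie in one $F$-orbit [G]. Thus the projective and the injective $U$-modules coincide, and Yoneda's lemma gives $\sigma$.

If $\sigma X=X$, then by (1) and (2) there are no maps between $X$ and other objects of $U$. Such objects give simple blocks of $\Lambda$, and we discard them in the proof of Theorem A. They do not occur in Theorems B and C.

For the remaining objects there are non-zero non-invertible maps $X\to\sigma X$. Along a $\sigma$-orbit the degree therefore increases in steps $0$ or $1$, and by (1) it takes all integer values. Hence
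$$B=\{X\in U_0\mid \sigma X\in U_1\}$$
contains exactly one object of each $\sigma$-orbit. We also regard $B$ as an algebra, and write $b$ for its number of objects. Define the *level* $\lambda(X)$ by $X\in\sigma^{\lambda(X)}B$. Note that $\deg X\ge\min(\lambda(X),0)$.

(3) *We have $U\cong\widehat B$.* The inequality $\lambda(X)\le j$ is equivalent to $\deg\sigma^{-j}X\le0$. Thus non-zero maps do not decrease the level. By (2), $\operatorname{Hom}(X,Y)\ne0$ implies $\lambda(X)\le\lambda(Y)\le\lambda(X)+1$. Each level is a copy of $B$, and by (2) the bimodule between consecutive levels is $DB$. This is the definition of $\widehat B$.

The algebra $B$ is the endomorphism ring of an object of $\mathcal H$ without self-extensions. For $\operatorname{mod}H$ it is therefore tilted [H1], and for $\operatorname{coh}\mathbb X$ it is quasitilted [HRS]. In both cases each block of $B$ is derived equivalent to a hereditary algebra or a weighted projective line [H2], and the blocks of Dynkin type are tilted [HRS].

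## Finite representation type.

The idea is to compare two rates. On modules with self-extensions, the syzygy functor $\Omega$ lowers the degree by at least $1$. If $B$ is not of Dynkin type, it lowers the level by only $\frac12$ on average.

Call a finite subset $V\subset U$ a *window* if $\operatorname{Hom}(X,Y[s])=0$ for all $X,Y\in V$ and $s>0$. Since $d\ge3$, every subset of $U_{i-1}\cup U_i$ is a window. Ordering a window by degree, and within each degree by (1), we obtain an exceptional sequence. Let $\mathcal D_V$ be the thick subcategory it generates.

The dg endomorphism algebra of $V$ has no positive cohomology. Its perfect derived category is $\mathcal D_V$. Being generated by an exceptional sequence, this contains all dg modules with finite-dimensional total cohomology. So $\mathcal D_V$ has the standard $t$-structure, with heart $\operatorname{mod}V$ (see [KY]). For a $U$-module $M$, let $M_V$ be the object of the heart given by the restriction $M|_V$. It is characterized by
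$$\operatorname{Hom}(-,M_V)|_V=M|_V,\qquad \operatorname{Hom}(-,M_V[s])|_V=0\quad(s\ne0).$$
As for any heart, the map $\operatorname{Ext}^s_V(M|_V,N|_V)\to\operatorname{Hom}(M_V,N_V[s])$ is bijective for $s=1$ and injective for $s=2$ [BBD].

(4) *Let $M$ be an indecomposable $U$-module with $\operatorname{Ext}^1(M,M)\ne0$. Its support is a window, and $\deg M_V$ is the same for all windows $V$ containing the support.*

A projective presentation of $M$ comes from a map in $\operatorname{add}U$, whose cone $Z$ satisfies $M\cong\operatorname{Hom}(-,Z)|_U$. We may replace $Z$ by an indecomposable summand. Thus the support $W$ of $M$ lies in two consecutive degrees and is a window.

Let $V\supset W$ be a window. The right adjoint of $\mathcal D_W\subset\mathcal D_V$ sends $M_V$ to $M_W$, by the characterization above. Hence
$$\operatorname{Hom}(M_W,M_V[s])=\operatorname{Hom}(M_W,M_W[s]).$$
This is non-zero for $s=0$. It is also non-zero for $s=1$, since a non-split self-extension of $M$ is supported on $W$. Both objects are indecomposable, so their degrees agree.

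We denote this common degree by $\delta(M)$. The support of $M$ lies in the degrees $\delta(M)-1$ and $\delta(M)$. As $U$ is self-injective, $\Omega M$ is again indecomposable with self-extensions.

(5) *For such a module, $\delta(\Omega M)\le\delta(M)-1$.* Put $N=\Omega M$ and $\delta=\delta(M)$, and suppose that $\delta(N)\ge\delta$. Then $N$ is supported in degrees $\ge\delta-1$. The projective cover $P$ of $M$ is supported in degrees $\le\delta$. So the sequence $0\to N\to P\to M\to0$ lives on the window $V=U_{\delta-1}\cup U_\delta$, and $P$ is projective over $V$. Therefore
$$\operatorname{Ext}^2_V(M,N)=\operatorname{Ext}^1_V(N,N)\ne0.$$
It follows that $\operatorname{Hom}(M_V,N_V[2])\ne0$. This gives $\delta(N)+2\le\delta+1$, a contradiction.

(6) *Every block $B'$ of $B$ is of Dynkin type.* Otherwise Happel's theorem [H1] gives
$$\underline{\operatorname{mod}}\,\widehat{B'}\simeq D^b(B')\simeq D^b(\mathcal H'),$$
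where $\mathcal H'$ belongs to a representation-infinite hereditary algebra or to a weighted projective line. Let $\deg'$ and $\tau'$ be the degree and the translation in this category. On each $\tau'$-orbit, $\deg'$ takes at most two values. The simple modules satisfy $S_{\sigma X}\cong\tau'\Omega^{-2}S_X$. Thus
$$\deg' S_X=2\lambda(X)+O(1)\qquad(X\in\widehat{B'}).$$

The category $\mathcal H'$ has an indecomposable object with self-extensions. Let $M$ be the corresponding non-projective module. For $j\ge0$ choose a simple factor module $S_{X_j}$ of $\Omega^jM$. The projection is non-zero in the stable category, so $\deg'S_{X_j}=-j+O(1)$. Hence $\lambda(X_j)=-j/2+O(1)$, and
$$\deg X_j\ge-j/2+O(1).$$
But $X_j$ lies in the support of $\Omega^jM$, so (5) gives $\deg X_j\le\delta(M)-j$. For large $j$ this is impossible.

Now $\widehat B$ is locally representation-finite [HW], and so $\widehat B/F$ is representation-finite [G]. This proves Theorem A.

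## Exclusion in the Dynkin types.

Let $H$ be representation-finite with Coxeter number $h$, and let $\Lambda$ be connected. We recall from [ZZ] that a basic object of the cluster category of a hereditary algebra, without self-extensions in degrees $1,\dots,d-1$, is cluster tilting if and only if it has $n$ summands.

Up to derived equivalence, the quiver of $H$ has only sinks and sources. The Auslander–Reiten quiver of $\mathcal D$ then has a height function $\pi$ which increases by $1$ along each arrow, such that the modules are the objects with $0\le\pi<h$. The functors $[1]$, $\nu$ and $F$ increase $\pi$ by $h$, $h-2$ and
$$L=(d-1)h+2.$$
If $\operatorname{Hom}(X,Y)\ne0$, then $0\le\pi(Y)-\pi(X)\le h-2$. The extreme values occur only for $Y=X$ and $Y=\nu X$.

(7) *Let $U'\subset U$ be a union of $b'\ge1$ $\sigma$-orbits and also a union of $n'$ $F$-orbits. Then $b'L\le n'(h-2)$, and hence $n'>(d-1)b'$. For $U'=U$, equality in the first inequality holds if and only if $T$ is stable.* The intervals $[\pi(X),\pi(\sigma X))$ with $X\in U'$ cover the real line exactly $b'$ times. Thus their lengths, summed over representatives of the $F$-orbits, add up to $b'L$. Each length is at most $h-2$, with equality just when $\sigma X=\nu X$.

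Number the objects of $U$ as $X_i$, $i\in\mathbb Z$, with $\pi$ non-decreasing and $X_{i+n}=FX_i$.

(8) *Each $V_i=(X_i,\dots,X_{i+n-1})$ is a window and a complete exceptional sequence.* For $x>y$ we have $\operatorname{Hom}(X_x,X_y[s])=0$ whenever $s<d$; for $s\le0$ this follows by comparing heights. By Serre duality,
$$\operatorname{Hom}(X_x,X_y[s])\cong D\operatorname{Hom}(X_y,X_{x-n}[d-s]).$$
So this group also vanishes when $y>x-n$ and $s>0$.

Any set of objects of $U$ whose heights differ by less than $L$ lies in some $V_i$.

(9) *$H$ is simply laced.* Otherwise the endomorphism rings of the indecomposables have two different dimensions. The product of these dimensions over a complete exceptional sequence is the determinant of the Euler form. So each dimension occurs in $V_0$ as often as among the simple $H$-modules. In each of the types $B_n,C_n,F_4,G_2$, one of them occurs once or twice. The objects of $U$ with this dimension then violate (7).

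We now divide all dimensions by the common dimension of the endomorphism rings. For an exceptional pair $(E,E')$, the space $\operatorname{Hom}^*(E,E')$ is concentrated in one degree, as the heights show. Its dimension is $0$ or $1$, since the classes of $E,E'$ are independent roots. In the second case we call $E$ and $E'$ *joined*.

(10) *Let $(E_1,E_2,E_3)$ be exceptional and pairwise joined. Then the composition of non-zero maps $E_1\to E_2\to E_3$ is non-zero.* Otherwise the cone $C$ of $E_1\to E_2$ gives an exceptional pair $(C,E_3)$ with $\dim\operatorname{Hom}^*(C,E_3)=2$.

(11) *Let $(E_1,\dots,E_4)$ be exceptional, and let the joined pairs form a square without diagonals. Then the missing diagonals are $\{E_1,E_3\}$ and $\{E_2,E_4\}$. If moreover $\operatorname{Hom}(E_i,E_{i+1})\ne0$ for $i=1,2,3$, then $\operatorname{Hom}(E_1,E_4[-1])\ne0$.*

If $\{E_1,E_2\}$ is a missing diagonal, let $C$ be the cone of $E_1\oplus E_2\to E_3$. If $\{E_2,E_3\}$ is one, let $C$ be the cone of $E_1\to E_2\oplus E_3$. Here the objects are shifted so that both components can be taken non-zero. In either case $C$ arises by mutations, and $(C,E_4)$ is an exceptional pair with $\dim\operatorname{Hom}^*(C,E_4)=2$. This is impossible.

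For the last assertion let $C$ be the cone of $E_2\to E_3$. There are non-zero maps $E_1\to C[-1]\to E_4[-1]$, and (10) applies.

We apply these facts to the simple modules of the windows. Let $S_x\in\mathcal D$ correspond to the simple $V_i$-module at $X_x$. Then $(S_{i+n-1},\dots,S_i)$ is the exceptional sequence dual to $V_i$. If $x<y$ and $\operatorname{Hom}(S_y,S_x[s])\ne0$, we join $x$ and $y$ by an edge and put $w(x,y)=s$. Here $s\ge1$, with equality exactly when the quiver of $U$ has an arrow $X_x\to X_y$. A minimal relation from $X_x$ to $X_y$ gives an edge with $w(x,y)=2$.

(12) *The edges and the numbers $w$ do not depend on $i$. They define a graph $\Gamma$ on $\mathbb Z/n$, with $w(x,y)+w(y,x)=d+1$ for every edge.*

Denote the simple objects for $V_{i+1}$ by $S'_y$. Their characterization gives $S_i=X_i$ and $S'_{i+n}=\nu X_{i+n}=X_i[d]$. For $i<y<i+n$ it shows that $S'_y$ is the right mutation of $S_y$ across $X_i$. Explicitly, $S'_y=S_y$ if $i,y$ are not joined, and otherwise there is a triangle
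$$S'_y\to S_y\to X_i[s]\to S'_y[1],\qquad s=w(i,y).$$
Mutation is an equivalence between the two perpendicular categories of $X_i$, so it preserves the spaces $\operatorname{Hom}^*(S_y,S_x)$ for $x,y>i$. Moreover $y,i+n$ are joined exactly when $i,y$ are, and then the triangle gives $w(y,i+n)=d+1-s$.

This weighted graph is a form of the coloured quiver of Buan and Thomas [BT]. The next rules are analogues of the conditions on chordless cycles in [BGZ]. "Cyclic order" refers to $\mathbb Z/n$.

(13) (a) *For a triangle $x,y,z$ of $\Gamma$, the sum $w(x,y)+w(y,z)$ equals $w(x,z)$ if $x,y,z$ are in cyclic order, and $w(x,z)+d+1$ otherwise.*

(b) *If a square of $\Gamma$ is in cyclic order and has one diagonal, it has both.*

(c) *A square without diagonals is in cyclic order when traversed in one of its two directions. In that direction its weights add up to $d+2$.*

Parts (a) and (c) are (10) and (11), rewritten using (12). For (b), take a window with $x<y<z<u$, where $x,z$ is the given diagonal. We omit shifts. By (10), the compositions $S_z\to S_y\to S_x$ and $S_u\to S_z\to S_x$ are non-zero. Hence so is $S_u\to S_z\to S_y$.

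In the types $A_n$ and $D_n$ we need one more observation. The roots have the form $\pm e_p\pm e_q$. Thus the terms of a complete exceptional sequence are the edges of a connected multigraph $G$ on the indices. In type $A_n$ this is a tree. In type $D_n$ it has exactly one cycle, possibly a double edge. Two terms are joined if and only if their edges have exactly one common vertex.

(14) *If $B$ is not semisimple, then $H$ has type $E_7$, $d=4$, $\Lambda=N(7,3)$, and $T$ is stable.*

Let $X\to Y$ be a non-zero map in $U$ with $Y\ne X,\sigma X$. The objects $X,Y,\sigma X,\sigma Y$ lie in some $V_i$, since their heights differ by at most $2(h-2)$. By (2), all pairs among them other than $X,\sigma Y$ are joined. That pair is not joined, by (10) and $\operatorname{Hom}(X,\sigma Y)=D\operatorname{Hom}(Y,X)=0$. Call such a quadruple a *diamond*.

Four edges of a forest cannot form a diamond. So type $A_n$ is excluded, and in type $D_n$ every diamond in $V_i$ contains the cycle of $G$. Consequently:

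$(*)$ In type $D_n$, two diamonds in $V_i$ cannot be disjoint, or meet in just a joined pair.

Since $\Lambda$ is connected, $F$ permutes the components of $U$ transitively. So all blocks of $B$ have the same number of objects. Also $B\cup\sigma B$ lies in some $V_i$, as its heights lie in $[0,2h)$. In type $D_n$, $(*)$ now shows that only one pair of objects of $B$ is linked by a non-zero map. Thus $B$ is connected and $b=2$. In type $E_n$, (7) gives $b\le3$, and again $B$ is connected.

Suppose that $b=3$, so that $n=7$ or $8$. As $U$ is connected, $\pi(\sigma^jX)-\pi(\sigma^jY)$ is bounded in $j$ for any $X,Y$. So the three $\sigma$-orbits have equal density, and $FX=\sigma^mX$ would imply $n=3m$. Hence $F$ permutes these orbits cyclically. It follows that any two objects of $B$ are linked by a non-zero map. By (10), $B$ is hereditary and linearly oriented.

Thus in all cases $U$ is the line $\cdots\to X_j\to X_{j+1}\to\cdots$, with the paths of length $l=b+1$ as minimal relations. By (7), $n\ge2l-1\ge l+2$. We have $w(j,j+1)=1$ and $w(j,j+l)=2$.

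There is no edge $j,j+t$ with $2\le t<l$. Indeed, in $V_j$ we have $S_j=X_j$ and $[S_{j+t}]=[X_{j+t}]-[X_{j+t-1}]$, so the Euler form $\langle S_{j+t},S_j\rangle$ vanishes. Reading the edge $0,l$ as $l,n$, we get $n\ge2l$.

The square $j,\ j+1,\ j+l+1,\ j+l$ is not in cyclic order in either direction, so it has a diagonal. This cannot be $j+1,\ j+l$. Thus $j,\ j+l+1$ is an edge, of weight $3$ by (13a). Reading this edge the other way round gives $n\ge2l+1$.

So $b=3$ is impossible, and $l=3$, $n\ge7$. The diamonds $X_0,\dots,X_3$ and $X_2,\dots,X_5$ now exclude $D_n$, by $(*)$. For $n=8$ we get $d+1=w(0,4)+w(4,8)=6$, contrary to (7). For $n=7$ we get $d+1=w(0,3)+w(3,7)=5$. Finally $2\cdot56=7\cdot16$ is equality in (7).

(15) *If $B$ is semisimple, then $\Lambda=N(n,2)$. Either $H$ has type $A_{d+1}$ and $T$ is stable, or $H$ has type $E_8$, $d=6$, and $T$ is not stable.*

Here the components of $U$ are the $\sigma$-orbits, and the radical has square zero. Thus $\Lambda=N(n,2)$, and $n\ge3$ by (7). Write the vertices of $\Gamma$ as $v_j$, $j\in\mathbb Z/n$, along the quiver of $\Lambda$. We do not assume that this numbering follows the cyclic order. We have $w(v_j,v_{j+1})=1$ and $w(v_j,v_{j+2})=2$, and no other ordered pair has weight $1$.

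Suppose that $\Gamma$ is complete. By (13a) and induction, $w(v_0,v_j)=j$ for $0<j<n$. Since $w(v_0,v_{n-1})=d$, we get $n=d+1\ge4$. By (13a) again, after changing signs the roots $[S_x]$ have all their mutual products equal to $1$. The Cartan determinant is therefore $n+1$, so the type is $A_n$. Now $L=d(d+1)=n(h-2)$, and (7) shows that $T$ is stable.

Suppose that $\Gamma$ is not complete, so that $n\ge6$. We claim:

$(**)$ If $v_i\ne v_j$ are not joined, then $v_i$ is not joined to both of $v_{j-1},v_{j+1}$.

Assume that it is joined to both. The triple $v_{j-1},v_j,v_{j+1}$ is in cyclic order, by (13a). The triple $v_{j-1},v_i,v_{j+1}$ is not, for that would give $w(v_{j-1},v_i)=1$. So $v_{j-1},v_j,v_{j+1},v_i$ is in cyclic order, and (13b) joins $v_i$ to $v_j$. This proves the claim.

Consider the types $A_n$ and $D_n$, and the multigraph $G$ of the $S_x$. The graph $\Gamma$ stays connected when any two vertices are removed. If $G$ had two disjoint edges, Menger's theorem would give three edge-disjoint paths between them in $G$, and thus two independent cycles. So the only possible non-joined pair is a double edge of $G$. This contradicts $(**)$, which gives a second such pair. Thus the type is $E_n$, and $(**)$ also excludes $n=6$.

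Let $n=7$. By $(**)$, each $v_j$ is joined to both or neither of $v_{j\pm3}$. So none of these pairs is joined. The square $v_0,v_2,v_4,v_6$ has no diagonals. Its weight is $7$ in this direction and $4d-3>d+2$ in the other. Hence $d=5$. Then $b=1$ by (7), and we may take $v_j=j$.

Among $S_5,\dots,S_0$, two objects are now joined exactly when their indices differ by $1$, $2$ or $5$. After suitable shifts, let $C$ and $C'$ be the cones of non-zero maps $S_5\to S_4$ and $S_1\to S_0$. By (10), $C$ is joined to $S_2$ and $S_0$, but not to $S_3$ or $S_1$. Hence it is joined to $C'$. Similarly $C'$ is joined to $S_3$, but not to $S_2$. So the exceptional sequence $(C,S_3,S_2,C')$ contradicts (11).

Let $n=8$. By $(**)$ we may assume that $v_0,v_4$ are not joined. Suppose that $v_2,v_6$ are joined. As $2+2\le d+1$, both triangles $v_6,v_0,v_2$ and $v_2,v_4,v_6$ are in cyclic order. Then (13b) joins $v_0$ to $v_4$, a contradiction. So the square $v_0,v_2,v_4,v_6$ has no diagonals. Its weights in the two directions are $8$ and $4d-4>d+2$, whence $d=6$. Since $L=152$ does not divide $8\cdot28$, $T$ is not stable.

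## Exclusion for stable objects.

Let $T$ be stable. Then $\sigma=\nu$ and $U[d]=U$. Thus for $X,Y\in U$ we have $\operatorname{Hom}(X,Y[s])=0$ unless $d$ divides $s$.

The objects $X$, $\nu X$ and $X[d]=F\nu X$ belong to the same block of $\Lambda$. So there are no maps of any degree between objects of different blocks. In Dynkin type, $U$ generates the connected category $\mathcal D$, by (8). Hence $\Lambda$ is connected, and (14) and (15) apply. We may therefore assume that $\mathcal H$ is not of Dynkin type.

(16) *$\mathcal H=\operatorname{coh}\mathbb X$ is tubular, and $d$ divides the least common multiple $p$ of the weights.*

We begin with the periodicity argument of [R]. For $X\in U$ we have $\nu^aX=F^cX$ for some $a>0$ and some $c$. That is, $\tau^{a+c}X=X[c(d-1)-a]$. The degree is bounded on $\tau$-orbits, so $a=c(d-1)$ and $X$ is $\tau$-periodic.

This excludes wild algebras. For tame algebras and non-tubular weighted projective lines, the periodic indecomposables of $\mathcal H$ lie in an infinite family of pairwise orthogonal tubes. Up to shift, $U$ meets only finitely many of them. An indecomposable $Z$ in another tube has $\operatorname{Hom}^*(U,Z)=0$. Since $T$ is cluster tilting, this forces $Z\in U$, which is absurd.

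In the tubular case $\tau^p=1$. So $U$ is stable under $\nu^p=[p]$, and hence under $[\gcd(p,d)]$. This forces $d\mid p$.

The tubular weight types are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, with $n=6,8,9,10$. So the weights and $d$ are as in Theorem C. Now $B=U_0$. Let $T_0$ be the sum of its objects. Then $U_j=\nu^jU_0$ and $\tau^dT_0\cong T_0$.

(17) *$P=T_0\oplus\nu T_0\oplus\dots\oplus\nu^{d-2}T_0$ is a tilting complex.*

If $\operatorname{Hom}(P,P[s])\ne0$, then $d\mid s$ and $|s|\le d-1$, so $s=0$. Thus the summands of $P$ form a window. If they do not generate $\mathcal D$, there is $0\ne E\in\mathcal H$ with $\operatorname{Hom}^*(P,E)=0$. As in Bongartz's construction, form a universal extension
$$0\to T'\to Z\to E\to0,\qquad T'\in\operatorname{add}T_0,\quad\operatorname{Ext}^1(Z,T_0)=0.$$
The conditions for $Z\in\operatorname{add}U$ read
$$\operatorname{Hom}(\tau^jT_0,Z)=0\quad(1\le j\le d-1),\qquad \operatorname{Ext}^1(\tau^jT_0,Z)=0\quad(0\le j\le d-2).$$
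For $j\le d-2$ they hold for $T'$ and $E$, and so for $Z$. The remaining group is $\operatorname{Hom}(\tau^{-1}T_0,Z)=D\operatorname{Ext}^1(Z,T_0)=0$. Thus $Z\in\operatorname{add}T_0$, contrary to $\operatorname{Hom}(T_0,E)=0$.

(18) *The type of $B$ and the action of $F$ are as in Theorem C.*

By (17), $n=(d-1)b$, so $b=4,3,5,2$ in the four lines. The algebra $\operatorname{End}(P)$ is connected, and hence so is $B$. By Theorem A, $B$ is tilted of Dynkin type. It remains to exclude $A_4$ and $D_5$ for $d=3$.

Let $C$ be the matrix of the Euler form on $U_0$. In the basis $U_0\cup\nu U_0$, the Euler form of $\mathcal D$ has matrix $\begin{pmatrix}C&C^t\\0&C\end{pmatrix}$. Changing the second half of the basis by $C^{-t}C$ turns this into $J\otimes C$, where $J=\begin{pmatrix}1&1\\0&1\end{pmatrix}$. So $\nu$ acts on $K_0$ by $J^{-1}J^t\otimes C^{-1}C^t$. Since $\nu^6=1$ on $K_0$ and $(J^{-1}J^t)^6=1$, we get $(C^{-1}C^t)^6=1$. Hence the Coxeter number of $B$ divides $6$. For $A_4$ and $D_5$ it is $5$ and $8$.

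Finally, $F=\tau^{-d}\nu^{d-1}$, and $\tau^d=1$ when $d=p$. For $p=6$ and $d=3$, the involution $\tau^3$ is non-trivial on $K_0$. By (17) it is then non-trivial on $U_0$.

## The cases which occur.

In the cases 1, 2, 3 and 5 we exhibit a set $U$ consisting of $n$ $F$-orbits, with $\operatorname{Hom}(U,U[s])=0$ for $0<s<d$. By [ZZ] this suffices.

**1. Type $A_{d+1}$.** Let $X$ lie on the boundary of the Auslander–Reiten quiver, and let $U$ be its $\nu$-orbit. We have $\nu^{d+2}X=X[d]$, and $\nu^jX$ is a shift of $X$ only if $d+2$ divides $j$. The only boundary objects receiving a non-zero map from $X$ are $X$ and $\nu X$. Hence $\operatorname{Hom}(U,U[s])=0$ unless $d\mid s$. Since $FX=\nu^{d+1}X$, we obtain $N(d+1,2)$.

**2. Type $E_7$, with $d=4$.** Let $Y_0$ be the projective module at the end of the long arm, and put $Y_t=\tau^{-t}Y_0$. The hammock starting at $Y_0$ shows that $\operatorname{Hom}(Y_0,Y_t)$ is one-dimensional for $t=0,4,8$, and zero otherwise. Also $Y_t[1]=Y_{t+9}$, $\nu Y_t=Y_{t+8}$ and $FY_t=Y_{t+28}$.

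Take $U=\{Y_t\mid t\equiv0\bmod 4\}$. Then $\operatorname{Hom}(U,U[s])=0$ unless $4\mid s$, and there are seven $F$-orbits. The compositions $Y_t\to Y_{t+4}\to Y_{t+8}$ are non-zero by Serre duality. We obtain $N(7,3)$.

**3. Type $E_8$, with $d=6$.** Define $Y_t$ in the same way. Now $\operatorname{Hom}(Y_0,Y_t)$ is one-dimensional for $t=0,5,9,14$, and zero otherwise. Also $Y_t[1]=Y_{t+15}$ and $FY_t=Y_{t+76}$. Take
$$U=\{Y_t\mid t\equiv0\text{ or }5\bmod19\}.$$
This has eight $F$-orbits, and differences of indices are congruent to $0$, $5$ or $14$. If $\operatorname{Hom}(Y_t,Y_{t+u}[s])\ne0$, then $u$ lies in $\{0,5,9,14\}+4s$ modulo $19$. For $s=1,\dots,5$ these sets are
$$\{4,9,13,18\},\quad\{3,8,13,17\},\quad\{2,7,12,17\},\quad\{2,6,11,16\},\quad\{1,6,10,15\}.$$
None contains $0$, $5$ or $14$. Non-zero maps between different objects of $U$ exist only for neighbours in
$$\cdots\to Y_0\to Y_5\to Y_{19}\to Y_{24}\to\cdots .$$
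We obtain $N(8,2)$. This completes the proof of Theorem B.

**4. The tubular types.** At each point of weight $p_i$ divisible by $d$, let $Q_i$ be the simple sheaf with $\operatorname{Hom}(\mathcal O,Q_i)\ne0$. Let $R$ be the sum of the objects in the $\tau^d$-orbits of $\mathcal O$ and of these $Q_i$.

We have $\operatorname{Hom}(\mathcal O,\tau^j\mathcal O)\ne0$ only if $p\mid j$. Likewise $\operatorname{Hom}(\mathcal O,\tau^jQ_i)$ and $\operatorname{Hom}(Q_i,\tau^jQ_i)$ are non-zero only if $p_i\mid j$. So $\operatorname{Hom}(R,\tau^jR)=0$ unless $j\equiv0\bmod d$. By Serre duality, $\operatorname{Ext}^1(R,\tau^jR)=0$ unless $j\equiv1\bmod d$.

For $d=p$, the algebra $\operatorname{End}(R)$ is the path algebra of a star with three, two or one arms, thus of type $D_4$, $A_3$ or $A_2$. For the weights $(2,3,6)$ and $d=3$, it is the path algebra of
$$Q_3\leftarrow\mathcal O\to Q_2\leftarrow\tau^3\mathcal O\to\tau^3Q_3 .$$
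Hence the thick subcategory $\mathcal W$ generated by $R$ is the derived category of the type listed in Theorem C. It satisfies $\operatorname{Hom}^*(\mathcal W,\tau^j\mathcal W)=0$ unless $j\equiv0,1\bmod d$.

Given $B$ as in the theorem, choose a tilting complex $T_0$ of $\mathcal W$ with endomorphism ring $B$. Then $\tau^dT_0\cong T_0$. For $d=p$ this is clear. In type $A_5$, both $\theta$ and $\tau^3$ induce non-trivial automorphisms of $\mathbb ZA_5$ which preserve a non-empty finite set. So both induce the reflection, and $\tau^3$ permutes the summands of $T_0$ as $\theta$ does.

It follows, using Serre duality, that $\operatorname{Hom}(T_0,\nu^jT_0[s])$ vanishes unless $j\in\{md,md+1\}$ and $s=-md$ for some $m$. Put $P=\bigoplus_{j=0}^{d-2}\nu^jT_0$. Then $\operatorname{Hom}(P,P[s])=0$ for $s\ne0$, and $P$ has $n$ non-isomorphic summands. So it is a tilting complex [Me], and $\operatorname{End}(P)$ has finite global dimension. This dimension is at most $d$, since $\operatorname{Hom}(\nu P,P[s])=0$ for $s>d$. Moreover $\operatorname{Hom}(P,F^{-j}\nu P)=0$ for large $j$, by degrees.

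Under these two conditions, Iyama's theorem [I, Theorem 1.23] states that the objects $F^jP$, $j\in\mathbb Z$, additively generate a $d$-cluster tilting subcategory of $\mathcal D$. Its indecomposables are the summands of all the $\nu^jT_0$. They form a $\nu$-stable copy of $\widehat B$, on which $F$ acts as required. This completes the proof of Theorem C.

For example, the weights $(2,3,6)$ with $d=6$ give $N(10,3)$. For the weights $(3,3,3)$ and $T_0=R$, three arrows start at one vertex. So, in contrast to the algebras of [R], this algebra is not special biserial.

**5. A non-stable example of Euclidean type.** Let $d=3$, and let $\mathbb X$ have weights $(2,2)$, so that $\mathcal D$ is the derived category of a quiver of type $\widetilde A_3$. Let $Q_1,Q_2$ be the simple factors of $\mathcal O$ at the two weighted points. Put
$$R_0=\mathcal O\oplus Q_1,\qquad R_1=\mathcal O(\vec x_1)\oplus Q_2.$$
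Neither has self-extensions, and $\operatorname{Hom}^*(R_1,R_0)=0$. With Serre duality, this says that $T=R_0\oplus R_1[1]$ has no self-extensions in $\mathcal C$ in degrees $1$ and $2$. Non-zero maps between different objects of $U$ exist only for neighbours in
$$\cdots\to\mathcal O\to Q_1\to\mathcal O(\vec x_1)[1]\to Q_2[1]\to F\mathcal O\to\cdots ,$$
and these spaces are one-dimensional. Thus $\Lambda=N(4,2)$, although $T$ is not stable, by (16). So for $d\ge3$ the self-injectivity of $\Lambda$ does not force $H$ to be representation-finite, and Theorem A cannot be obtained by the route taken in [R].

## References

[BBD] Beilinson, Bernstein, Deligne: Faisceaux pervers. Astérisque 100 (1982).

[BGZ] Barot, Geiss, Zelevinsky: Cluster algebras of finite type and positive symmetrizable matrices. J. London Math. Soc. 73 (2006).

[BHH] Bin, Han, Hu: Higher cluster tilting objects in locally finite triangulated categories. arXiv:2607.19916.

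[BLR] Bretscher, Läser, Riedtmann: Selfinjective and simply connected algebras. Manuscripta Math. 36 (1981).

[Bo] Bondal: Representations of associative algebras and coherent sheaves. Math. USSR Izv. 34 (1990).

[BT] Buan, Thomas: Coloured quiver mutation for higher cluster categories. Adv. Math. 222 (2009).

[CIM] Chan, Iyama, Marczinzik: Fractionally Calabi–Yau algebras and cluster tilting. arXiv:2604.19582.

[G] Gabriel: The universal cover of a representation-finite algebra. Lecture Notes in Math. 903 (1981).

[GL] Geigle, Lenzing: A class of weighted projective curves arising in representation theory of finite dimensional algebras. Lecture Notes in Math. 1273 (1987).

[H1] Happel: Triangulated categories in the representation theory of finite dimensional algebras. London Math. Soc. Lecture Note Series 119 (1988).

[H2] Happel: A characterization of hereditary categories with tilting object. Invent. Math. 144 (2001).

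[HR] Happel, Ringel: Tilted algebras. Trans. Amer. Math. Soc. 274 (1982).

[HRS] Happel, Reiten, Smalø: Tilting in abelian categories and quasitilted algebras. Mem. Amer. Math. Soc. 120 (1996).

[HW] Hughes, Waschbüsch: Trivial extensions of tilted algebras. Proc. London Math. Soc. 46 (1983).

[I] Iyama: Cluster tilting for higher Auslander algebras. Adv. Math. 226 (2011).

[IO] Iyama, Oppermann: Stable categories of higher preprojective algebras. Adv. Math. 244 (2013).

[J] Jasso: $\tau^2$-stable tilting complexes over weighted projective lines. arXiv:1402.6036.

[K] Keller: On triangulated orbit categories. Doc. Math. 10 (2005).

[KY] Koenig, Yang: Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras. Doc. Math. 19 (2014).

[Me] Meltzer: Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines. Mem. Amer. Math. Soc. 171 (2004).

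[Mu] Murphy: Derived equivalence classification of $m$-cluster tilted algebras of type $A_n$. J. Algebra 323 (2010).

[R] Ringel: The self-injective cluster tilted algebras. arXiv:0705.3903.

[V] Vaso: $n$-cluster tilting subcategories of representation-directed algebras. J. Pure Appl. Algebra 223 (2019).

[ZZ] Zhou, Zhu: Cluster combinatorics of $d$-cluster categories. arXiv:0712.1381.
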